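\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\E}{\boldsymbol E}
\renewcommand{\P}{\boldsymbol P}
\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\sv}{\mathfrak s}
\DeclareMathOperator{\var}{\boldsymbol{var}}
\DeclareMathOperator{\cov}{\boldsymbol{cov}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[A local limit theorem for critical points]{A local limit theorem with rates for critical points of Gaussian functions on a Euclidean space}
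\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{60F05, 60G15, 60G60, 60D05}
\keywords{Gaussian random functions, critical points, local limit theorem, total variation, Berry--Esseen bound}

\begin{abstract}
The number of critical points of a stationary Gaussian function in a large cube is shown to be close to a discretized normal variable, both pointwise and in total variation. Under the hypotheses of Nicolaescu's central limit theorem, with isotropy removed, the total variation error is at most a constant over the square root of the volume. This gives the optimal Berry--Esseen rate.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix $m\geq2$ and a centered stationary Gaussian function $X$ on $\bR^m$. For $N\in\bN$ let $Z_N$ be the number of critical points of $X$ in $[-N,N]^m$, and let $\mu_N$, $\sigma_N^2$ be its mean and variance. Nicolaescu \cite{Ni} proved that if $X$ is isotropic, is of class $C^3$ and has integrable correlations, then $\sigma_N^2$ grows like $N^m$ and $(Z_N-\mu_N)/\sigma_N$ is asymptotically normal.

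We estimate the individual probabilities $\P[Z_N=k]$. Under the same assumptions, but without isotropy, we show that
\[
\sum_{k\in\bZ}\Bigl|\,\P[Z_N=k]-\frac{1}{\sigma_N\sqrt{2\pi}}\,e^{-\frac{(k-\mu_N)^2}{2\sigma_N^2}}\,\Bigr|=O\bigl(N^{-m/2}\bigr),
\]
and that the terms of this sum are uniformly $O(N^{-m})$. The sum still tends to zero for a large class of functions whose correlations are only square integrable.

The proof splits off an independent short-range part of $X$ and conditions on the rest. It does not use the chaos expansion of $Z_N$.

\subsection*{Notations}

\begin{itemize}
\item $Q_r:=[-r,r]^m$ and $n:=\vol(Q_N)=(2N)^m$. A \emph{cell} is a cube $B_j:=j+[0,1]^m$, $j\in\bZ^m$.

\item $Z(f,A)$ is the number of critical points of $f$ in $A$.

\item $\|f\|_{k,A}:=\sup_A\bigl(|\nabla f|+\cdots+|\nabla^kf|\bigr)$, with operator norms on tensors.

\item $\sv(H):=\min_{|u|=1}|Hu|$ for a symmetric matrix $H$.

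\item $\varphi_v$ is the centered normal density of variance $v$, and $\Phi$ is the standard normal distribution function.

\item $\widehat a(\lambda):=\int e^{i\langle\lambda,x\rangle}a(x)\,dx$.

\item The positive constants $C,c$ depend only on the law of $X$ and may change from line to line. We write $O(r^{-\infty})$ for a quantity that is $O(r^{-K})$ for every $K$.
\end{itemize}

\section{Statement of the main result}

\subsection{The setup}

We suppose that $X$ has a spectral density, that is, an even function $w\geq0$ such that
\[
\E\bigl[X(x)X(0)\bigr]=\int_{\bR^m}e^{i\langle\lambda,x\rangle}w(\lambda)\,d\lambda .
\]
We put $\omega(\lambda):=(|\lambda|^2+|\lambda|^4)\,w(\lambda)$.

\medskip

\noindent{\bf Assumption B1.} \emph{The sample paths of $X$ are a.s.\ of class $C^3$.}

\medskip

\noindent{\bf Assumption B2.} \emph{On some ball, $w$ is a.e.\ bounded below by a positive constant.}

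\medskip

\noindent{\bf Assumption B3.} $\omega\in L^2(\bR^m)$.

\medskip

The error terms will involve the number
\begin{equation}\label{Lambda}
\Lambda_N:=1+\sup\Bigl\{\,\int_{\bR^m}|\widehat a|^2\,\omega\,d\lambda\;;\;\;a\in L^2(Q_N),\ \|a\|_{L^2}\leq1\Bigr\}.
\end{equation}

\begin{remark}\label{rem: setup}
(a) The functions $a$ in \eqref{Lambda} satisfy $\|\widehat a\|_{L^2}\leq C$ and $\|\widehat a\|_{L^\infty}\leq\sqrt n$. By H\"older's inequality,
\[
\Lambda_N\leq 1+C\|\omega\|_{L^s}\,n^{1/s},\qquad 2\leq s\leq\infty .
\]
Writing $\omega$ as a bounded function plus a function of small $L^2$-norm, we see that {\bf B3} alone gives $\Lambda_N=o(\sqrt n)$.

\smallskip

\noindent(b) Assumption {\bf B1} gives $\int(1+|\lambda|^6)w<\infty$. Thus $\omega\in L^1$, and {\bf B3} holds whenever $\omega$ is bounded.

\smallskip

\noindent(c) The hypotheses of \cite{Ni} include {\bf B1}, the existence of a continuous density $w\neq0$, and the integrability of the derivatives of order $\leq4$ of the covariance. The second of these gives {\bf B2}, and the third makes $\omega$ bounded. The converse fails. If $w$ is the indicator function of a centered ball or annulus, then {\bf B1}--{\bf B3} hold and $\omega$ is bounded, but the covariance is not integrable.\qed
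\end{remark}

\subsection{The main result}

\begin{theorem}\label{th: main}
Let $X$ be a centered stationary Gaussian function on $\bR^m$, $m\geq2$, that satisfies {\bf B1}, {\bf B2}, {\bf B3}.
\begin{enumerate}
\item[(i)] The ratio $\sigma_N^2/n$ has a finite positive limit.

\item[(ii)] For all large $N$,
\begin{align}
\sum_{k\in\bZ}\bigl|\,\P[Z_N=k]-\varphi_{\sigma_N^2}(k-\mu_N)\,\bigr|&\leq C\Lambda_N\,N^{-m/2},\label{tv}\\
\sup_{k\in\bZ}\bigl|\,\P[Z_N=k]-\varphi_{\sigma_N^2}(k-\mu_N)\,\bigr|&\leq C\Lambda_N\,N^{-m}.\label{llt}
\end{align}

\item[(iii)] Suppose that $\omega$ is bounded, as it is under the hypotheses of \cite{Ni}. Then $\Lambda_N\leq C$, and for all large $N$,
\begin{equation}\label{kol}
cN^{-m/2}\leq\sup_{x\in\bR}\Bigl|\,\P\Bigl[\frac{Z_N-\mu_N}{\sigma_N}\leq x\Bigr]-\Phi(x)\,\Bigr|\leq CN^{-m/2}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
(a) By Remark \ref{rem: setup}(a), the right side of \eqref{tv} is always $o(1)$ and that of \eqref{llt} is always $o(1/\sigma_N)$. So convergence in total variation and the local limit theorem both hold under {\bf B1}--{\bf B3}. If $\omega\in L^s$ with $2<s<\infty$, the rate in \eqref{tv} is $n^{1/s-1/2}$. We claim sharpness only for \eqref{kol}.

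\smallskip

\noindent(b) There is an arithmetic obstacle to a local limit theorem. In the interior of the cube, critical points are created and destroyed in pairs, and a Morse function on a torus always has an even number of them. The parity of $Z_N$ has to be randomized by the boundary of $Q_N$.\qed
\end{remark}

\subsection{Outline of the proof}

In Subsection \ref{ss: split} we write $X=X_0+X_1$, where the summands are independent and $X_1$ is white noise convolved with a Schwartz function. Let $\kappa_1,\kappa_2,\kappa_3$ be the first three cumulants of $Z_N$ given $X_0$.

Given $X_0$, the count is a rough functional of a short-range field. Its characteristic function has an expansion near the origin with a power saving (Subsection \ref{ss: low}). This needs a moment of order greater than three, which Appendix \ref{s: a} obtains from {\bf B1} and {\bf B2}.

Away from the origin this characteristic function is negligible (Subsection \ref{ss: high}). The reason is that there are many nearly independent perturbations that change $Z_N$ by exactly $2$, and many others, along the boundary, that change it by exactly $1$. These two steps show that, given $X_0$, the law of $Z_N$ is close to the discretized normal law with mean $\kappa_1$ and variance $\kappa_2$.

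The long-range dependence now enters only through $\kappa_1$ and $\kappa_2$, and these are \emph{smooth} functionals of $X_0$. In Subsection \ref{ss: smooth} we control them with Poincar\'e inequalities. Subsection \ref{ss: end} assembles the estimates.

\subsection{Related work}

The proof in \cite{Ni} builds on the work of Estrade and Le\'on \cite{EL} on the Euler characteristic. Aza\"is, Dalmao and Delmas \cite{ADD} obtained a joint central limit theorem for the numbers of critical points of the various indices. Gass \cite{Ga} proved the central limit theorem for $Z_N$, with positive limiting variance, essentially under {\bf B1} and {\bf B3}. He needs neither isotropy nor {\bf B2}, so part (i) of Theorem \ref{th: main} is not new. For smoother functions, Ancona, Gass, Letendre and Stecconi \cite{AGLS} found the asymptotics of all cumulants. These limit theorems assert convergence in law. We know of no earlier local limit theorem or total variation estimate for $Z_N$.

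Rates in weaker metrics are known for related functionals. McAuley \cite{McA} obtained polynomial Kolmogorov rates for Euler characteristics and component counts. He left open whether the rate $N^{-m/2}$ holds for them whenever the covariance is $O(|x|^{-\beta})$ with $\beta>m$. Cheng, Liu, Shao and Xu \cite{CLSX} reached this rate for three functionals of the unbounded excursion component. For the Euler characteristic they require a moving average of class $C^k$, $k\geq6$, whose kernel is $O(|x|^{-\beta})$ with $\beta>6m(k-1)/(k-5)$. Their general bound may well apply to $Z_N$ under similar conditions, whereas \eqref{kol} needs only three derivatives and no integrability of the covariance. In dimension one, Huang, Su and Wang \cite{HSW} proved a Wasserstein bound for the zeros of random trigonometric polynomials that is optimal up to a factor $(\log N)^2$. They too smooth the count by averaging over a Gaussian perturbation.

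Several ingredients below adapt known ideas. Extracting an independent sum in order to prove a local limit theorem is the strategy of McDonald \cite{McD} and of Penrose and Peres \cite{PP}. Lemma \ref{lem: low} uses Tikhomirov's method \cite{Ti}. The treatment of $\kappa_1$ follows the second order Poincar\'e inequalities of Chatterjee \cite{Cha} and of Nourdin, Peccati and Reinert \cite{NPR}. Stability estimates like Lemma \ref{lem: stab} appear in \cite{NS,BMM}. The appendix combines a three-point analysis as in Beliaev, McAuley and Muirhead \cite{BMM} with the interpolation idea of Gass and Stecconi \cite{GS}, whose criterion for a third moment asks for four derivatives.

\section{Proof of the main result}

Throughout this section $N$ is large, and
\[
\delta:=\frac1{2m},\qquad p:=3+\delta,\qquad R:=\bigl\lceil N^{1/(100m^2)}\bigr\rceil,\qquad\theta_N:=R^mn^{-1/2}.
\]

We use the Kac--Rice formula in the following form \cite[Thms. 6.2--6.4]{AW}. Let $G$ be a $C^1$ Gaussian map, not necessarily centered, from an open subset of $\bR^k$ to $\bR^k$. Suppose that each $G(x)$ has a density $p_x$ and that a.s.\ $G$ has no degenerate zero. Then
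\begin{equation}\label{KR}
\E\sum_{x\in A,\,G(x)=0}\Upsilon_x=\int_Ap_x(0)\,\E\bigl[\,\Upsilon_x\,|\det G'(x)|\;\big|\;G(x)=0\,\bigr]\,dx .
\end{equation}
Here $A$ is compact, and $\Upsilon_x$ is a bounded continuous function of $x$ and of a continuous field jointly Gaussian with $G$. Nonnegative weights and open sets $A$ are reached by monotone convergence.

\subsection{Splitting the field}\label{ss: split}

By {\bf B2} there is a real even Schwartz function $q\neq0$ such that $w_1:=(2\pi)^{-m}|\widehat q|^2\leq w$ a.e. We may therefore assume that
\[
X=X_0+X_1,\qquad X_1=q*W,
\]
where $W$ is a white noise and $X_0$ is an independent stationary Gaussian function with spectral density $w-w_1$. Since $X_1$ is smooth, $X_0$ is a.s.\ $C^3$. By Fernique's theorem, the norms $\|\cdot\|_{3,A}$ of all three functions have finite moments of every order when $A$ is compact. For each of them, the gradient and the Hessian at a given point are independent, because the spectral densities are even.

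Let $\cH:=\{q*g;\ g\in C_c^\infty(\bR^m)\}$. This space consists of Schwartz functions. If $h=q*g$, then $X+h$ is obtained by shifting $W$ by $g$. By the Cameron--Martin theorem the laws of $X+h$ and $X$ are equivalent, and
\begin{equation}\label{CM}
\P[X+h\in\cE]\leq e^{\|g\|_{L^2}^2/2}\,\P[X\in\cE]^{1/2}
\end{equation}
for every Borel set $\cE$ of functions.

A nonzero exponential polynomial cannot vanish on the open set $\{\widehat q\neq0\}$. This has two consequences.

\begin{enumerate}
\item[(N1)] For finitely many distinct pairs $(\alpha,x)$, the Gaussian vector with entries $\partial^\alpha X_1(x)$ is nondegenerate. The same then holds for $X$, provided $|\alpha|\leq3$.

\item[(N2)] For finitely many distinct pairs $(\alpha,x)$, the numbers $\partial^\alpha h(x)$ can be prescribed arbitrarily with $h\in\cH$.
\end{enumerate}

For a compact set $A$ and a $C^2$ function $f$, define the \emph{margin}
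\[
\gamma(f,A):=\min\Bigl\{\,\inf_A\bigl(|\nabla f|+\sv(\nabla^2f)\bigr),\ \inf_{\partial A}|\nabla f|\,\Bigr\}.
\]
It satisfies $|\gamma(f+h,A)-\gamma(f,A)|\leq\|h\|_{2,A}$.

\begin{lemma}\label{lem: stab}
{\rm(a)} If $\|h\|_{2,A}<\gamma(f,A)$, then $Z(f+h,A)=Z(f,A)<\infty$.

\noindent{\rm(b)} If $A$ is a finite union of cells, then $\P[\gamma(X,A)\leq\ve]\leq C\vol(A)\sqrt\ve$ for all $\ve>0$.
\end{lemma}

\begin{proof}
(a) For $t\in[0,1]$, the critical points of $f+th$ in $A$ are nondegenerate and avoid $\partial A$. By the implicit function theorem their number is locally constant in $t$.

(b) We may assume that $A$ is one cell and $\ve\leq1$. Put $M:=\ve^{-1/(2m)}$, so that $\P[\|X\|_{3,A}>M]\leq C\sqrt\ve$. Choose $(\ve/M)$-nets in $A$ and in $\partial A$, with $O((M/\ve)^m)$ and $O((M/\ve)^{m-1})$ points respectively. Suppose that $\|X\|_{3,A}\leq M$ and $\gamma(X,A)\leq\ve$. Then either $|\nabla X|+\sv(\nabla^2X)\leq2\ve$ at a point of the first net, or $|\nabla X|\leq2\ve$ at a point of the second.

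At a fixed point, $\P[|\nabla X|\leq2\ve]\leq C\ve^m$. By (N1), the Hessian is the sum of a nonconstant Gaussian multiple of the identity and an independent symmetric matrix. Hence $\P[\sv(\nabla^2X)\leq2\ve]\leq C\ve$. The union bound now gives $C\ve M^m=C\sqrt\ve$.
\end{proof}

In particular, $X$ a.s.\ has no degenerate critical point and no critical point on the boundary of a cell. Thus $Z_N=\sum_{B_j\subset Q_N}\xi_j$, where $\xi_j:=Z(X,B_j)$.

\subsection{The conditional characteristic function near the origin}\label{ss: low}

Write $\E_0$ and $\P_0$ for expectation and probability given $X_0$. Set
\[
\kappa_1:=\E_0Z_N,\qquad\kappa_2:=\E_0(Z_N-\kappa_1)^2,\qquad\kappa_3:=\E_0(Z_N-\kappa_1)^3,
\]
\[
\chi(\theta):=\E_0e^{i\theta Z_N},\qquad v_0:=\var(\kappa_1),\qquad v_1:=\E\kappa_2 .
\]
Then $\sigma_N^2=v_0+v_1$. For $r\geq2$ let $\xi_j^r$ be the conditional expectation of $\xi_j$ given $X_0$ and the restriction of $W$ to $j+Q_r$. Given $X_0$, two families of variables $\xi_j^r$ are independent if their index sets are more than $2r$ apart in the sup norm.

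\begin{lemma}\label{lem: loc}
We have $\|\xi_j-\xi_j^r\|_p=O(r^{-\infty})$. Moreover $\|\kappa_3\|_{p/3}\leq Cn$, and $v_1=V_1n+O(N^{m-1})$ for a constant $V_1\geq0$.
\end{lemma}

\begin{proof}
Resample $W$ outside $j+Q_r$, and let $X^*$ and $\xi_j^*$ be the resulting function and count. Since $q$ is a Schwartz function, every derivative of $X^*-X$ has variance $O(r^{-\infty})$ on $B_j$. The Sobolev inequality gives $\E\|X^*-X\|_{2,B_j}=O(r^{-\infty})$. By Lemma \ref{lem: stab} and Markov's inequality, $\P[\xi_j^*\neq\xi_j]=O(r^{-\infty})$.

Proposition \ref{prop: mom} shows that $\xi_j$ has a finite moment of order $3+1/m>p$. H\"older's inequality then gives $\|\xi_j-\xi_j^*\|_p=O(r^{-\infty})$. The first claim follows because $\xi_j^r=\E[\xi_j^*\,|\,X_0,W]$.

Consider two or three indices of diameter $\ell\geq10$ in the sup norm. One of them is at distance $\geq\ell/2$ from the others, so the joint conditional cumulant of the corresponding variables $\xi_j^{\ell/5}$ vanishes. By H\"older's inequality, that of the $\xi_j$ has $L^{p/3}$-norm $O(\ell^{-\infty})$. For $\ell<10$ this norm is bounded. Summing over triples gives the bound on $\kappa_3$.

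Finally, $\E[\cov(\xi_i,\xi_j\,|\,X_0)]$ is a rapidly decreasing function of $i-j$. A given difference $l$ occurs for $n+O(|l|N^{m-1})$ pairs of cells of $Q_N$. This gives the formula for $v_1$.
\end{proof}

Define
\[
\chi_*(\theta):=e^{i\theta\kappa_1-\kappa_2\theta^2/2}\Bigl(1-\frac{i\kappa_3\theta^3}{6}\Bigr).
\]

\begin{lemma}\label{lem: low}
$\displaystyle\int_{-\theta_N}^{\theta_N}\E|\chi(\theta)-\chi_*(\theta)|\,d\theta\leq\frac{C}{Rn}$.
\end{lemma}

\begin{proof}
For the indices with $B_j\subset Q_N$ put $y_j:=\xi_j^R-\E_0\xi_j$, and let $S:=\sum y_j$. By Lemma \ref{lem: loc}, $\|S-(Z_N-\kappa_1)\|_p=O(N^{-\infty})$. Hence $\kappa_k':=\E_0S^k$ satisfies $\E|\kappa_k'-\kappa_k|=O(N^{-\infty})$ for $k=2,3$.

Write $e(x):=e^{i\theta x}$ and $\phi(\theta):=\E_0e(S)$. Fix $j$ and set
\[
U_k:=\sum_{|l-j|_\infty\leq2kR}y_l\quad(k=1,2,3),\qquad\Xi_j:=\sum_{|l-j|_\infty\leq6R}|y_l|,
\]
\[
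F_1:=y_j\bigl(e(U_1)-1\bigr),\qquad F_2:=F_1\bigl(e(U_2-U_1)-1\bigr).
\]
Given $X_0$, the variable $S-U_k$ is independent of $(y_j,U_1,\dotsc,U_{k-1})$. Using $\E_0y_j=0$ and $|e(x)-1|\leq2|\theta x|^\delta$, we obtain
\begin{align*}
\E_0[y_je(S)]&=\E_0[F_1e(S-U_1)]=\E_0F_1\cdot\E_0e(S-U_2)+\E_0[F_2e(S-U_2)]\\
&=\E_0F_1\cdot\E_0e(S-U_2)+\E_0F_2\cdot\E_0e(S-U_3)+O\bigl(|\theta|^{2+\delta}\E_0\Xi_j^p\bigr).
\end{align*}
Clearly $\E_0e(S-U_3)=\phi(\theta)+O(|\theta|^\delta\E_0\Xi_j^\delta)$. Since $\E_0U_2=0$, we also have
\begin{align*}
\phi(\theta)-\E_0e(S-U_2)&=\E_0[e(U_2)-1]\cdot\E_0e(S-U_3)+O\bigl(|\theta|^{1+\delta}\E_0\Xi_j^{1+\delta}\bigr)\\
&=O\bigl(|\theta|^{1+\delta}\E_0\Xi_j^{1+\delta}\bigr).
\end{align*}
Next, $F_1+F_2=y_j\bigl(e(U_2)-e(U_2-U_1)\bigr)$, so Taylor's formula gives
\[
\E_0[F_1+F_2]=i\theta\,\E_0[y_jU_1]-\frac{\theta^2}{2}\E_0\bigl[y_jU_1(2U_2-U_1)\bigr]+O\bigl(|\theta|^{2+\delta}\E_0\Xi_j^p\bigr).
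\]
By conditional independence, the two expectations on the right equal $\E_0[y_jS]$ and $\E_0[y_jS^2]$.

We combine these estimates, using $|F_1|\leq|\theta|\Xi_j^2$, $|F_2|\leq\theta^2\Xi_j^3$ and H\"older's inequality, and we sum over $j$. The result is
\[
\phi'(\theta)=-\Bigl(\kappa_2'\theta+\frac i2\kappa_3'\theta^2\Bigr)\phi(\theta)+O\Bigl(|\theta|^{2+\delta}\sum_j\E_0\Xi_j^p\Bigr).
\]
Since $\kappa_2'\geq0$ and $\E\,\Xi_j^p\leq CR^{4m}$, variation of constants yields
\[
\E\bigl|\phi(\theta)-e^{-\kappa_2'\theta^2/2-i\kappa_3'\theta^3/6}\bigr|\leq CnR^{4m}|\theta|^p.
\]
Now replace $S,\kappa_2',\kappa_3'$ by $Z_N-\kappa_1,\kappa_2,\kappa_3$. The inequality $|e^{-ix}-1+ix|\leq C|x|^{p/3}$ and Lemma \ref{lem: loc} give, uniformly for $|\theta|\leq\pi$,
\[
\E|\chi(\theta)-\chi_*(\theta)|\leq Cn^{p/3}R^{4m}|\theta|^p+O(N^{-\infty}).
\]
The integral over $[-\theta_N,\theta_N]$ is at most $CR^{9m}n^{-1-\delta/6}$. This suffices, because $n^{\delta/6}\geq N^{1/12}\geq cR^{9m+1}$.
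\end{proof}

\subsection{The conditional characteristic function away from the origin}\label{ss: high}

Put $\Pi_1:=\{x\in\bR^m;\ x_1\geq0\}$ and $\Pi_2:=\bR^m$. The functions in $\cH$ need not have compact support. The next lemma shows that they can nevertheless change the count by a prescribed amount.

\begin{lemma}\label{lem: switch}
Let $d\in\{1,2\}$. There exist $h\in\cH$ and $L\in\bN$ such that, with positive probability,
\[
Z(X+h,\Pi_d\cap Q_\ell)-Z(X,\Pi_d\cap Q_\ell)=d\quad\text{for all integers }\ell\geq L.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem: stab}(b) and the Borel--Cantelli lemma, a.s.\ $\gamma(X,B_j)>|j|^{-2m-2}$ for all but finitely many $j$. Fix a $C^3$ function $Y$ with this property. Equip $\cH$ with the norm
\[
\|h\|_*:=\sup_x\,(1+|x|)^{2m+3}\sum_{k\leq3}|\nabla^kh(x)|,
\]
for which it is separable. Let
\[
P(x):=\begin{cases}\frac12|x|^2,&d=1,\\[2pt]\frac13x_1^3+\frac12(x_2^2+\cdots+x_m^2),&d=2.\end{cases}
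\]
By (N2) there are $h_0,h_1\in\cH$ such that the $3$-jets at $0$ of $Y+h_0$ and $h_1$ are those of $P$ and $x_1$. Let $\cH_0\subset\cH$ be the subspace of functions whose $3$-jet at $0$ vanishes.

\smallskip

\noindent\emph{Far from the origin.} By Lemma \ref{lem: stab}(a) there is an $L\in\bN$ with the following property. If $\|h\|_*\leq\|h_0\|_*+2$, then in every cell not contained in $Q_L$ the function $Y+h$ has positive margin and has as many critical points as $Y$.

\smallskip

\noindent\emph{Near the origin.} For $k\in\cH_0$ and small $\tau$ put $f_\tau:=Y+h_0+k-\tau h_1$. If $r,\eta\in(0,1)$ are small and $\|k\|_*\leq\eta$, then $f_0$ has the same $3$-jet at $0$ as $P$ and is as close as we wish to $P$ in $C^3(Q_r)$. We fix $r,\eta$ so that the following statements hold.

If $d=1$, then $f_\tau$ has positive definite Hessian on $Q_r$, and its only critical point there is $(\tau,0,\dotsc,0)+o(\tau)$.

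If $d=2$, the equations $\partial_2f_\tau=\cdots=\partial_mf_\tau=0$ define in $Q_r$ a $C^2$ graph over the $x_1$-axis. The restriction $u_\tau(x_1)$ of $\partial_1f_\tau$ to this graph satisfies
\[
u_0(0)=u_0'(0)=0,\qquad u_\tau''\geq1,\qquad\partial_\tau u_\tau\leq-\tfrac12 .
\]
So $u_\tau$ has exactly two zeros, both simple, for small $\tau>0$, and none for small $\tau<0$.

In both cases, for small $\tau>0$ the critical points of $f_{\pm\tau}$ in $Q_r$ are nondegenerate and avoid $\partial\Pi_d$, and
\[
Z(f_\tau,\Pi_d\cap Q_r)-Z(f_{-\tau},\Pi_d\cap Q_r)=d .
\]

\noindent\emph{In between.} Let $A$ be the closure of $Q_L\setminus Q_r$. By (N2) and compactness, $\cH_0$ has a finite-dimensional subspace $E$ on which $k\mapsto\nabla k(x)$ is onto $\bR^m$ for every $x$ near $A$. The pairs $(x,k)$ with $x$ near $A$, $k\in E$ and $\nabla(Y+h_0+k)(x)=0$ then form a $C^2$ manifold of dimension $\dim E$. Those with $x$ in a given hyperplane form a submanifold of codimension one. We apply Sard's theorem to the projection onto $E$. For almost every $k\in E$, the critical points of $f_0$ in $A$ are nondegenerate and avoid $\partial A\cup\partial\Pi_d$. Fix such a $k$ with $\|k\|_*\leq\eta$. For small $\tau$, Lemma \ref{lem: stab}(a) gives $Z(f_\tau,\Pi_d\cap A)=Z(f_{-\tau},\Pi_d\cap A)$.

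\smallskip

Thus, for small $\tau>0$, the functions $h^\pm:=h_0+k\mp\tau h_1$ satisfy
\begin{equation}\label{pair}
Z(Y+h^+,\Pi_d\cap Q_\ell)-Z(Y+h^-,\Pi_d\cap Q_\ell)=d\quad\text{for all integers }\ell\geq L.
\end{equation}
The margins of $Y+h^\pm$ on $\Pi_d\cap Q_L$ are positive, and $\|h^\pm\|_*<\|h_0\|_*+2$. Hence \eqref{pair} persists under small perturbations of $h^\pm$ in $\|\cdot\|_*$. We may therefore take $h^\pm$ in a fixed countable dense subset of $\cH$.

It follows that some deterministic triple $(h^+,h^-,L)$ satisfies \eqref{pair} for $Y=X$ with positive probability. The laws of $X+h^-$ and $X$ are equivalent, so $h:=h^+-h^-$ has the required property.
\end{proof}

\begin{proposition}\label{prop: high}
$\displaystyle\sup_{\theta_N\leq|\theta|\leq\pi}\E|\chi(\theta)|=O(N^{-\infty})$.
\end{proposition}

\begin{proof}
Fix $d\in\{1,2\}$, and let $h=q*g$ be given by Lemma \ref{lem: switch}. Call \emph{sites} the points $b$ such that
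\[
A_b:=b+(\Pi_d\cap Q_R)\subset Q_N,\qquad b\in\begin{cases}\{-N\}\times3R\,\bZ^{m-1},&d=1,\\3R\,\bZ^m,&d=2.\end{cases}
\]
The boxes $A_b$ are disjoint, and $A_b=Q_N\cap(b+Q_R)$. The number of sites is $\beta\geq c(N/R)^{m-2+d}$. Put $h_b:=h(\cdot-b)$ and $g_b:=g(\cdot-b)$. We say that an event is \emph{typical} if its probability is $1-O(N^{-\infty})$.

\smallskip

\noindent\emph{Step 1: many sites can be switched.} Say that a site $b$ is \emph{$\ve$-good} for $f$ if
\[
Z(f+h_b,A_b)-Z(f,A_b)=d,\qquad\gamma(f,A_b)>\ve,\qquad\gamma(f+h_b,A_b)>\ve .
\]
Take $\ve:=R^{-2m-2}$. By Lemma \ref{lem: switch}, Lemma \ref{lem: stab}(b) and \eqref{CM}, each site is $2\ve$-good for $X$ with probability at least $2a$, where $a>0$ does not depend on $N$. Let $\cE$ be the open set of functions that have at least $a\beta$ sites which are $2\ve$-good. Then $\P[X\in\cE]\geq a$.

Let $\mathcal U$ be the unit ball of the Cameron--Martin space of $X$. Borell's inequality \cite{Bor} states that
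\[
\P[X\in\cE+R\,\mathcal U]\geq\Phi\bigl(\Phi^{-1}(a)+R\bigr).
\]
So typically $X=f+k$ with $f\in\cE$ and
\[
k(x)=\int e^{i\langle\lambda,x\rangle}u(\lambda)w(\lambda)\,d\lambda,\qquad\int|u|^2w\leq R^2 .
\]
By Cauchy--Schwarz, $\|k\|_{3,\bR^m}\leq CR$. The Fourier transforms of $\nabla k$ and $\nabla^2k$ are dominated by $C|u|\sqrt w\sqrt\omega$, which has $L^{4/3}$-norm at most $CR$ by {\bf B3}. The Hausdorff--Young inequality gives $\|\nabla k\|_{L^4}+\|\nabla^2k\|_{L^4}\leq CR$.

If $\|k\|_{2,A_b}\geq\ve$, then $|\nabla k|+|\nabla^2k|\geq\ve/2$ on a subset of $A_b$ of volume at least $c(\ve/R)^m$. So this happens for at most $C(R/\ve)^{m+4}=CR^{(2m+3)(m+4)}=o(N/R)$ sites. Since $m\geq2$, this number is $o(\beta)$. Every other site that is $2\ve$-good for $f$ is $\ve$-good for $X$. Hence typically at least $a\beta/2$ sites are $\ve$-good for $X$.

\smallskip

\noindent\emph{Step 2: the switches decouple.} The functions $g_b$ have disjoint supports. So the variables $\zeta_b:=\|g\|_{L^2}^{-2}\,W(g_b)$ are independent, with a common normal law $\nu$ that does not depend on $N$. They are also independent of
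\[
\cG:=\sigma(X_0,X'),\qquad X':=X-\sum_b\zeta_bh_b .
\]
Let $\tau_b(s):=Z(X'+sh_b,A_b)$, and let $A_*$ be the closure of $Q_N\setminus\bigcup_bA_b$. Infinite counts are replaced by $0$.

Typically $\max_b|\zeta_b|\leq N$. In that case the rapid decay of $h$ gives
\[
\|X-X'\|_{2,A_*}+\max_b\|X-X'-\zeta_bh_b\|_{2,A_b}=O(N^{-\infty}),
\]
with a deterministic bound. By both parts of Lemma \ref{lem: stab}, typically
\begin{equation}\label{decouple}
Z_N=Z(X',A_*)+\sum_b\tau_b(\zeta_b),
\end{equation}
and $\tau_b(\zeta_b+1)-\tau_b(\zeta_b)=d$ at every site that is $\ve$-good for $X$.

Choose $T$ so that $\P[|\zeta_b|>T]\leq a/8$. By Hoeffding's inequality, typically $|\zeta_b|>T$ for at most $a\beta/4$ sites. Define the $\cG$-measurable sets
\[
I_b:=\bigl\{s\in[-T,T];\ \tau_b(s+1)-\tau_b(s)=d\bigr\},
\]
and let $\mathcal N$ be the number of sites with $\zeta_b\in I_b$. By Step 1, typically $\mathcal N\geq a\beta/4$.

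\smallskip

\noindent\emph{Step 3: the estimate.} Let $\nu_b$ be the restriction of $\nu$ to $I_b$, and let $\nu_b^+$ be its translate by $1$. There is a constant $c_0\in(0,1/2]$, depending only on $\nu$ and $T$, such that $\nu\geq c_0(\nu_b+\nu_b^+)$. Therefore
\[
\Bigl|\int e^{i\theta\tau_b}d\nu\Bigr|\leq1-c_0\nu(I_b)\bigl(2-|1+e^{id\theta}|\bigr)\leq1-\alpha\,\nu(I_b),\qquad\alpha:=c_0\sin^2\frac{d\theta}2 .
\]
The product of the right sides over all sites is $\E[(1-\alpha)^{\mathcal N}\,|\,\cG]$. Since $X_0$ is $\cG$-measurable, \eqref{decouple} gives, uniformly in $\theta$,
\[
\E|\chi(\theta)|\leq\E(1-\alpha)^{\mathcal N}+O(N^{-\infty})\leq e^{-a\alpha\beta/4}+O(N^{-\infty}).
\]
For $\theta_N\leq|\theta|\leq\pi/2$ we take $d=2$, which gives $\alpha\beta\geq cR^m$. For $\pi/2\leq|\theta|\leq\pi$ we take $d=1$, which gives $\alpha\beta\geq cN/R$.
\end{proof}

Since $|\chi(\theta)|\geq1-\kappa_2\theta^2/2$, the proposition gives $v_1\geq\theta_N^{-2}=nR^{-2m}$ for large $N$. This rules out $v_1=O(N^{m-1})$. By Lemma \ref{lem: loc},
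\begin{equation}\label{v1}
v_1/n\to V_1>0 .
\end{equation}

\subsection{Fluctuations of the conditional mean and variance}\label{ss: smooth}

Let $D$ denote the Malliavin derivative with respect to $X_0$. Let $X_0'$ be an independent copy of $X_0$, and put $X_0^t:=tX_0+\sqrt{1-t^2}\,X_0'$. We use the Poincar\'e inequalities and the covariance identity (see \cite{NPR} and \cite[Ch. 2]{NP}):
\begin{equation}\label{poinc}
\E|F-\E F|^r\leq C\,\E\|DF\|^r\qquad(r=2,4),
\end{equation}
\begin{equation}\label{covid}
\cov(F,G)=\int_0^1\E\bigl\langle(DF)(X_0),(DG)(X_0^t)\bigr\rangle\,dt .
\end{equation}
They hold when the functionals and their derivatives lie in $L^r$, respectively in $L^2$.

Suppose that $L(x)=\int\partial^\alpha X_0(x+y)\,\pi(dy)$, where $|\alpha|\in\{1,2\}$ and $\pi$ is a probability measure. The spectral density of $L$ is at most $\omega$. So \eqref{Lambda} gives, for every $a\in L^2(Q_N)$,
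\begin{equation}\label{bessel}
\Bigl\|\int_{Q_N}a(x)\,DL(x)\,dx\Bigr\|^2\leq\Lambda_N\int_{Q_N}|a|^2 .
\end{equation}
As $DL(x)$ is deterministic, this applies pathwise to random $a$.

Write $Jf:=(\nabla f,\nabla^2f)$ and $J:=JX_0$. Applying \eqref{KR} conditionally on $X_0$, we get
\begin{equation}\label{kappa1}
\kappa_1=\int_{Q_N}\rho(J(x))\,dx,\qquad\rho(u,H):=p_{\nabla X_1(0)}(-u)\,\E\bigl|\det\bigl(H+\nabla^2X_1(0)\bigr)\bigr| .
\end{equation}
By (N1), $\rho$ is smooth and its derivatives have polynomial growth. It is also even.

\begin{proposition}\label{prop: mean}
The ratio $v_0/n$ has a finite limit. There is a random variable $\Gamma$, with $\E\Gamma=v_0$ and $\var(\Gamma)\leq Cn\Lambda_N^2$, such that $F:=\kappa_1-\mu_N$ satisfies
\begin{equation}\label{stein}
\E[F\psi(F)]=\E[\Gamma\psi'(F)]
\end{equation}
for every $C^1$ function $\psi$ with bounded derivative.
\end{proposition}

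\begin{proof}
Let $K(z):=\E[J(z)J(0)^{\top}]$ and $J^t:=JX_0^t$. By {\bf B3} and Plancherel's theorem, $K\in L^2(\bR^m)$. The identity \eqref{covid} gives
\[
\cov\bigl(\rho(J(z)),\rho(J(0))\bigr)=\int_0^1\E\bigl[\nabla\rho(J(z))^\top K(z)\,\nabla\rho(J^t(0))\bigr]\,dt .
\]
Since $\nabla\rho$ is odd, $\nabla\rho(J(z))$ is centered. A second application of \eqref{covid}, now on the Gaussian space of $(X_0,X_0')$, bounds the integrand by $C|K(z)|^2$. The covariance above is therefore integrable in $z$, and $v_0/n$ converges to its integral.

By \eqref{covid}, the identity \eqref{stein} holds with $\Gamma:=\int_0^1\Gamma_t\,dt$, where
\[
\Gamma_t:=\int_{Q_N}\nabla\rho(J(x))^\top u(x)\,dx,\qquad u(x):=\int_{Q_N}K(x-y)\,\nabla\rho(J^t(y))\,dy .
\]
Taking $\psi(x)=x$ gives $\E\Gamma=v_0$.

We work on the Gaussian space of $(X_0,X_0')$, where \eqref{bessel} holds for both $J$ and $J^t$. The vector $u(x)$ is centered. By \eqref{poinc}, \eqref{bessel} and Minkowski's inequality,
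\[
\|u(x)\|_4^2\leq C\Lambda_N\Bigl\|\int_{Q_N}|K(x-y)|^2\,|\nabla^2\rho(J^t(y))|^2\,dy\Bigr\|_2\leq C\Lambda_N .
\]
The derivative $D\Gamma_t$ is the sum of
\[
\int_{Q_N}\bigl(\nabla^2\rho(J(x))u(x)\bigr)\cdot DJ(x)\,dx
\]
and of the analogous term with the roles of $J$ and $J^t$ exchanged. By \eqref{bessel} and Cauchy--Schwarz, each has mean square norm at most $Cn\Lambda_N^2$. Now \eqref{poinc} bounds $\var(\Gamma_t)$ uniformly in $t$, and hence bounds $\var(\Gamma)$.
\end{proof}

\begin{proposition}\label{prop: var}
$\var(\kappa_2)\leq Cn\Lambda_N$.
\end{proposition}

\begin{proof}
For $z\neq0$ let $\pi_z$ be the density of $(JX_1(0),JX_1(z))$, which exists by (N1). Set
\[
\rho_z(\mathbf j,\mathbf j'):=\iint|\det H|\,|\det H'|\;\pi_z\bigl((0,H)-\mathbf j,\,(0,H')-\mathbf j'\bigr)\,dH\,dH',
\]
\[
\Psi_z(\mathbf j,\mathbf j'):=\rho_z(\mathbf j,\mathbf j')-\rho(\mathbf j)\rho(\mathbf j').
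\]
These functions are smooth, with derivatives of polynomial growth. Applying \eqref{KR} conditionally on $X_0$ to pairs of distinct critical points, we get
\[
\kappa_2=\kappa_1+\int_{Q_{2N}}F_z\,dz,\qquad F_z:=\int_{Q_N\cap(Q_N-z)}\Psi_z\bigl(J(x),J(x+z)\bigr)\,dx .
\]
We have $\var(\kappa_1)\leq Cn$. By Minkowski's inequality it is enough to prove
\begin{equation}\label{Fz}
\var(F_z)^{1/2}\leq C\sqrt{n\Lambda_N}\,\min\bigl(|z|^{1-m},|z|^{-m-1}\bigr).
\end{equation}

Suppose that $|z|\geq1$. The covariance matrix of $\pi_z$ is then uniformly nondegenerate. It differs by $O(|z|^{-\infty})$ from its block diagonal limit, and this limit produces $\rho(\mathbf j)\rho(\mathbf j')$. Differentiating the Gaussian density along the segment between the two matrices gives
\[
|\nabla\Psi_z(\mathbf j,\mathbf j')|\leq C|z|^{-m-1}\bigl(1+|\mathbf j|+|\mathbf j'|\bigr)^{2m}.
\]
So \eqref{Fz} follows from \eqref{poinc} and \eqref{bessel}.

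Suppose now that $0<|z|\leq1$. For a $C^3$ function $f$ put
\[
\ell f:=\Bigl(\nabla f(0),\frac{\nabla f(z)-\nabla f(0)}{|z|}\Bigr)=\Bigl(\nabla f(0),\int_0^1\nabla^2f(tz)\frac z{|z|}\,dt\Bigr),
\]
\[
\mathcal Lf:=\bigl(\ell f,\nabla^2f(0),\nabla^2f(z)\bigr).
\]
We regard $\Psi_z(Jf(0),Jf(z))$ as a function of $\mathcal Lf$. Each coordinate of $\mathcal Lf$ is a bounded linear combination of averages of first and second derivatives. So \eqref{bessel} applies to these coordinates, up to a constant factor.

The covariance of $\ell X_1$ extends continuously to $(|z|,z/|z|)\in[0,1]\times S^{m-1}$, and the extension is nondegenerate by (N1). Thus the density $p_z$ of $\ell X_1$ and its gradient are bounded uniformly in $z$. Moreover, Gaussian regression gives $X_1=X_1^\perp+\Theta\cdot\ell X_1$, with $X_1^\perp$ independent of $\ell X_1$ and with a deterministic $\Theta$ such that $\|\Theta\|_{3,Q_1}\leq C$. With $Y:=f+X_1^\perp-\Theta\cdot\ell f$ we have
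\[
\rho_z\bigl(Jf(0),Jf(z)\bigr)=|z|^{-m}\,p_z(-\ell f)\;\E\bigl|\det\nabla^2Y(0)\cdot\det\nabla^2Y(z)\bigr| .
\]
The gradient of $Y$ vanishes at $0$ and at $z$. By Taylor's formula, each of the two determinants is at most $|z|\,\|Y\|_{3,Q_1}^m$ in absolute value. The two Hessians are affine functions of $\mathcal Lf$ with bounded linear parts. When we differentiate with respect to $\mathcal Lf$, at least one determinant remains as a factor.

The gradient of $\Psi_z$ with respect to $\mathcal Lf$ is therefore at most
\[
C|z|^{1-m}\bigl(1+\|f\|_{3,Q_1}\bigr)^{2m}.
\]
The term $\rho(\mathbf j)\rho(\mathbf j')$ is absorbed in this bound. Taking $f=X_0(x+\cdot)$ and using \eqref{poinc} and \eqref{bessel}, we obtain \eqref{Fz}.
\end{proof}

\subsection{Conclusion}\label{ss: end}

Part (i) of Theorem \ref{th: main} follows from \eqref{v1} and Proposition \ref{prop: mean}.

For a sequence $u=(u_k)_{k\in\bZ}$ define
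\[
\|u\|_\sharp:=\sum_k|u_k|+\sqrt n\,\sup_k|u_k| .
\]
Part (ii) is equivalent to
\begin{equation}\label{goal}
\bigl\|\P[Z_N=\cdot\,]-\varphi_{\sigma_N^2}(\cdot-\mu_N)\bigr\|_\sharp\leq C\Lambda_Nn^{-1/2}.
\end{equation}
We will use the heat equation $\partial_v\varphi_v=\frac12\varphi_v''$ and the elementary bounds
\begin{equation}\label{heat}
\bigl\|\varphi_v^{(j)}(\cdot-x)\bigr\|_\sharp\leq Cn^{-j/2},\qquad0\leq j\leq3,\quad v\geq v_1/2,\quad x\in\bR .
\end{equation}

Let $\Omega_N:=\{|\kappa_2-v_1|\leq v_1/2\}$. By Proposition \ref{prop: var} and \eqref{v1}, $\P[\Omega_N^c]\leq C\Lambda_N/n$. On $\Omega_N$ put
\[
P_k:=\P_0[Z_N=k],\qquad G_k:=\varphi_{\kappa_2}(k-\kappa_1),\qquad\Delta:=\sup_k\Bigl|P_k-G_k+\frac{\kappa_3}6\varphi_{\kappa_2}'''(k-\kappa_1)\Bigr| .
\]
Fourier inversion gives
\[
2\pi\Delta\leq\int_{|\theta|\leq\theta_N}|\chi-\chi_*|+\int_{\theta_N\leq|\theta|\leq\pi}|\chi|+\int_{|\theta|\geq\theta_N}|\chi_*| .
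\]
On $\Omega_N$ the last integral is at most $C(1+|\kappa_3|)e^{-cR^{2m}}$. By Lemma \ref{lem: low} and Proposition \ref{prop: high},
\[
\E[\Delta;\Omega_N]\leq\frac{C}{Rn}.
\]

Let $I:=\{k;\ |k-\kappa_1|\leq R\sqrt n\}$. On $\Omega_N$, both $\sum_{k\notin I}G_k$ and $|1-\sum_kG_k|$ are $O(n^{-1/2})$. Since $\sum_kP_k=1$, it follows that
\[
\sum_k|P_k-G_k|\leq2\sum_{k\in I}|P_k-G_k|+Cn^{-1/2}.
\]
Together with \eqref{heat} and the heat equation, this gives on $\Omega_N$
\[
\bigl\|P-\varphi_{v_1}(\cdot-\kappa_1)\bigr\|_\sharp\leq C\Bigl(R\sqrt n\,\Delta+\frac{|\kappa_3|}{n^{3/2}}+\frac1{\sqrt n}+\frac{|\kappa_2-v_1|}{n}\Bigr).
\]
Off $\Omega_N$, the distance from $\P_0[Z_N=\cdot\,]$ to $\varphi_{v_1}(\cdot-\kappa_1)$ in this norm is at most $C\sqrt n$. We take expectations and use Lemma \ref{lem: loc} and Proposition \ref{prop: var}. This yields
\begin{equation}\label{mix}
\bigl\|\P[Z_N=\cdot\,]-\E\varphi_{v_1}(\cdot-\kappa_1)\bigr\|_\sharp\leq C\Lambda_Nn^{-1/2}.
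\end{equation}

With $F=\kappa_1-\mu_N$, define for $t\in[0,1]$
\[
u_k(t):=\E\,\varphi_{v_1+(1-t)v_0}\bigl(k-\mu_N-\sqrt t\,F\bigr).
\]
Then $u_k(0)=\varphi_{\sigma_N^2}(k-\mu_N)$ and $u_k(1)=\E\varphi_{v_1}(k-\kappa_1)$. By the heat equation and \eqref{stein},
\[
u_k'(t)=\frac12\,\E\Bigl[(\Gamma-v_0)\,\varphi''_{v_1+(1-t)v_0}\bigl(k-\mu_N-\sqrt t\,F\bigr)\Bigr].
\]
Proposition \ref{prop: mean} and \eqref{heat} give
\[
\|u(1)-u(0)\|_\sharp\leq Cn^{-1}\E|\Gamma-v_0|\leq C\Lambda_Nn^{-1/2}.
\]
Combined with \eqref{mix}, this proves \eqref{goal}.

It remains to prove \eqref{kol}. The sum $\sum_{k\leq x}\varphi_{\sigma_N^2}(k-\mu_N)$ differs from $\Phi((x-\mu_N)/\sigma_N)$ by $O(1/\sigma_N)$, uniformly in $x$. So the upper bound follows from \eqref{tv}. By Chebyshev's inequality, some integer $k$ has $\P[Z_N=k]\geq3/(4(4\sigma_N+1))$. Since $\Phi$ is continuous, the supremum in \eqref{kol} is at least half of this atom. This completes the proof of Theorem \ref{th: main}.\qed

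\appendix

\section{A moment of order greater than three}\label{s: a}

\begin{proposition}\label{prop: mom}
Under {\bf B1} and {\bf B2}, $\E\bigl[Z(X,B_0)^{3+1/m}\bigr]<\infty$.
\end{proposition}

\begin{proof}
By stationarity and Minkowski's inequality, it is enough to treat a cube $A$ of small side. Put $\xi:=Z(X,A)$, $M:=1+\|X\|_{3,A}$ and $H:=\nabla^2X$. If $x\neq x'$ are critical points in $A$, Taylor's formula gives
\begin{equation}\label{taylor}
\sv(H(x))\leq M|x-x'|,\qquad|\det H(x)|\leq M^m|x-x'| .
\end{equation}

Suppose that $\xi\geq3$. By a packing argument, at least half of the critical points in $A$ lie within $C\xi^{-1/m}$ of another one. By \eqref{taylor},
\[
\xi^{3+1/m}\leq C\sum_{(x_1,x_2,x_3)}\frac{M}{\sv(H(x_1))},
\]
where the sum runs over triples of distinct critical points in $A$.

We apply \eqref{KR} to the map $(x_1,x_2,x_3)\mapsto(\nabla X(x_i))_{i\leq3}$ off the diagonals, with truncated weights. The weight cancels the smallest singular value in one determinant, and \eqref{taylor} applies to the other two. On the conditioning event, therefore,
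\[
\frac{M}{\sv(H(x_1))}\prod_{i=1}^3|\det H(x_i)|\leq M^{3m}\ell_1\ell_2,
\]
where $\ell_1\leq\ell_2$ are the two shortest sides of the triangle $x_1x_2x_3$. The function $X$ is the sum of the conditioned function and an independent centered one. By Jensen's inequality, the conditional expectation of $M^{3m}$ is at most $\E M^{3m}$.

Let $\mathfrak p$ be the density at $0$ of $(\nabla X(x_i))_{i\leq3}$. It remains to show that $\ell_1\ell_2\,\mathfrak p$ is integrable on $A^3$. After relabelling and translating, the points are $0,y,z$, with
\[
\ell_1=|y|\leq\ell_2=|z|\leq|z-y| .
\]
Set
\[
\bar H:=\int_0^1H(ty)\,dt,\qquad T:=\int_0^1\!\!\int_0^1t\,\nabla^3X\bigl(ty+st(z-y)\bigr)\,ds\,dt .
\]
These tensors are symmetric, and the fundamental theorem of calculus gives
\[
\nabla X(y)=\nabla X(0)+\bar Hy,\qquad\nabla X(z)=\nabla X(0)+\bar Hz+T(z,z-y,\cdot).
\]
As the side of $A$ tends to $0$, the vector $(\nabla X(0),\bar H,T)$ converges in $L^2$, uniformly in $y,z$, to $(\nabla X,\nabla^2X,\frac12\nabla^3X)(0)$. This limit is nondegenerate by (N1). So for small $A$ the covariance of $(\nabla X(0),\bar H,T)$ dominates a fixed positive multiple of the identity.

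The determinant is monotone on covariance matrices. Hence, at the cost of a constant factor, we may bound $\mathfrak p$ as if $\nabla X(0),\bar H,T$ were independent standard Gaussian symmetric tensors. Let $z^\perp$ be the component of $z$ orthogonal to $y$. In this model:
\begin{itemize}
\item $\bar Hy$ has covariance at least $c|y|^2$ times the identity;
\item given $\bar Hy$, the vector $\bar Hz$ has covariance at least $c|z^\perp|^2$ times the projection onto $y^\perp$;
\item the independent vector $T(z,z-y,\cdot)$ has covariance at least $c|z|^4$ times the identity.
\end{itemize}
Multiplying the successive conditional determinants, we get
\[
\mathfrak p\leq C\,|y|^{-m}\,|z|^{-2}\,\bigl(|z|^2+|z^\perp|\bigr)^{1-m}.
\]
Fix the direction of $y$, and integrate $|y||z|\,\mathfrak p$ in polar coordinates over $|y|\leq|z|$. The result is at most $C(|z|^2+|z^\perp|)^{1-m}$. Write $t$ for the component of $z$ along $y$. The variable $z^\perp$ ranges over a space of dimension $m-1$, so
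\[
\int_{|z|\leq1}\bigl(|z|^2+|z^\perp|\bigr)^{1-m}dz\leq C\int_{-1}^1\bigl(1+\bigl|\log|t|\bigr|\bigr)\,dt<\infty .\qedhere
\]
\end{proof}

\end{document}
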